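\documentclass[10pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[a4paper, margin=1.4in]{geometry}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\del}{\partial}
\newcommand{\delb}{{\bar\partial}}
\DeclareMathOperator{\Ke}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\rank}{rank}

\title{The $dd^c+3$-condition via kernels and images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of the theorem of Stelzig and Wilson on the equivalent forms of the $dd^c+3$-condition, for all bounded bicomplexes. The proof rests on one further characterization, namely $\del(\Ke\delb)=\Img\del\cap\Img\delb=\delb(\Ke\del)$. Given these equalities, a few choices of complementary subspaces produce the decomposition into dots, squares and zigzags of length three. The classification of indecomposable bicomplexes is not used, and no other zigzag enters the argument.
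\end{abstract}

\maketitle

\section{Introduction}

An algebraic condition on differential forms is most useful when it can be recognized in several ways. For the $dd^c$-condition this was achieved by Deligne, Griffiths, Morgan and Sullivan \cite{DGMS}, who expressed it by the solvability of an equation, by the shape of the bicomplex of forms, and by the Hodge filtrations. Stelzig and Wilson \cite{SW} found a weaker condition with equally varied descriptions, which they named $dd^c+3$. They showed that it holds on compact complex surfaces and compact Vaisman manifolds, and that it survives small deformations. Our purpose is to give a direct proof of the equivalences on which their theory is built.

\subsection*{The equivalent characterizations}
We state the result in the general algebraic form of \cite[\S3.2]{SW}. The terminology is recalled in Section \ref{sec:prelim}, and the maps in $(4)$ and $(5)$ are defined in subsection \ref{ssec:les}.

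\begin{thmintro}[Stelzig--Wilson]\label{thm:main}
The following properties of a bounded bicomplex $(\cA,\del,\delb)$ are equivalent:
\begin{enumerate}
\item $\Img d\cap\Img d^c\subseteq d(\Ke d^c)$.
\item $\cA$ is a direct sum of dots, squares and zigzags of length three.
\item Both Fr\"olicher spectral sequences degenerate at $E_1$, and $\cA$ has purity defect at most $1$.
\item All connecting maps $\delta_k:H^k(\cA/\Img d^c)\to H^{k+1}(\Ke d^c)$ vanish.
\item In every degree $k$, the following square is a pullback and a pushout:
\[
\xymatrix{
H^k(\Ke d^c)\ar[r]\ar[d]& H^k_{d^c}\ar[d]\\
H^k_d\ar[r]& H^k(\cA/\Img d^c).
}
\]
\end{enumerate}
If the spaces in $(5)$ are finite dimensional, as they are for the forms on a compact complex manifold, then these properties are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{5}
\item $\sum_k\big(\dim H^k(\Ke d^c)+\dim H^k(\cA/\Img d^c)\big)=2\sum_k\dim H^k_d$.
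\end{enumerate}
\end{thmintro}

Conditions $(4)$--$(6)$ are reformulations of $(1)$ through a long exact sequence, so the substance lies in the equivalence of $(1)$, $(2)$ and $(3)$. The proof in \cite{SW} has three ingredients:
\begin{enumerate}
\item[(a)] The theorem that every bounded bicomplex is a direct sum of squares and zigzags, \cite{KQ}, \cite{Ste21}. Both sources derive it from the classification of representations of quivers of type $A$.
\item[(b)] A computation of $\delta$ on four infinite families of zigzags.
\item[(c)] The correspondence, from \cite{Ste21}, of even zigzags with differentials in the spectral sequences, and of odd zigzags with refined Betti numbers.
\end{enumerate}
We know of no other proof. Recent papers in which the condition appears, such as \cite{Che} and \cite{Cir}, also approach it through the decomposition in (a).

\subsection*{A bigraded criterion}
The spaces in condition $(1)$ are in general not bigraded, so they cannot be used directly to split the bicomplex. We replace them by spaces which are.

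\begin{thmintro}\label{thm:crit}
A bounded bicomplex has the properties in Theorem \ref{thm:main} if and only if
\begin{equation}\label{star}\tag{$\star$}
\del(\Ke\delb)=\Img\del\cap\Img\delb=\delb(\Ke\del).
\end{equation}
\end{thmintro}

The two theorems are proved together, by means of the implications
\[
(1)\Rightarrow(\star),\qquad (3)\Rightarrow(\star),\qquad (\star)\Rightarrow(2),\qquad (2)\Rightarrow(1)\text{ and }(3).
\]
The first two come from examining a single equation $\del a=\delb b$ between elements of pure bidegree. For the third we write the decomposition down, and the last is a check on four bicomplexes of dimension at most four. This removes all of (a)--(c), and no induction takes their place. We quote only two standard facts, both recalled in Section \ref{sec:prelim}: degeneration at $E_1$ implies that $d$ is strict, and, for $(6)$ alone, the cohomology of a compact complex manifold is finite dimensional.

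\subsection*{Relation to earlier work}
To our knowledge, the criterion \eqref{star} and its use here are new. The long exact sequence and the equivalence of $(1)$ with $(4)$--$(6)$ are due to Stelzig and Wilson, and so is the easy check that $(2)$ implies $(1)$ and $(3)$. We include these arguments to keep the proof complete. Splitting a bicomplex by choosing complements goes back to the case of dots and squares in \cite[\S5]{DGMS}. In particular, generating the squares from a complement of $\Ke\del\delb$ is a standard step, see \cite[\S1]{Ste21}. The two quotient spaces which will count the zigzags of length three were introduced by Varouchas \cite{Var}, and were used by Angella and Tomassini in their numerical characterization of the $dd^c$-condition, see \cite{AT}.

The computations in \cite{SW} also give information about bicomplexes with longer zigzags. That information is not part of Theorem \ref{thm:main}, and we do not reprove it.

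\tableofcontents

\section{Preliminaries}\label{sec:prelim}

Throughout, $\cA=\bigoplus_{p,q\in\Z}\cA^{p,q}$ is a bigraded $\CC$-vector space with anticommuting differentials $\del$ and $\delb$ of bidegrees $(1,0)$ and $(0,1)$. It is \textit{bounded}, meaning that only finitely many $\cA^{p,q}$ are nonzero. These may have infinite dimension. We put
\[
d=\del+\delb,\qquad d^c=i(\delb-\del),\qquad K=\Ke\del\cap\Ke\delb,\qquad C=\Img\del\cap\Img\delb.
\]
The differentials $d$ and $d^c$ anticommute. They are conjugate under the operator which multiplies $\cA^{p,q}$ by $i^{p-q}$, so their cohomologies $H^k_d$ and $H^k_{d^c}$ are isomorphic. If $x\in\cA^k$ has total degree $k$, we write $x_p$ for its component in $\cA^{p,k-p}$. Thus
\[
(\del x)_p=\del x_{p-1}\qquad\text{and}\qquad(\delb x)_p=\delb x_p.
\]

A \textit{dot}, a \textit{square}, an \textit{L} and a \textit{reverse L} are, in this order, bicomplexes with a basis of elements of pure bidegree as follows:
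\[
\xymatrix{ \\ a}\qquad\quad
\xymatrix{\delb a\ar[r]&\del\delb a\\ a\ar[u]\ar[r]&\del a\ar[u]}\qquad\quad
\xymatrix{\delb a&\\ a\ar[u]\ar[r]&\del a}\qquad\quad
\xymatrix{u\ar[r]&{\del u=\delb v}\\ &v\ar[u]}
\]
Differentials which are not drawn vanish. The last two are the \textit{zigzags of length three}.

The \textit{Fr\"olicher spectral sequences} are those of the two filtrations
\[
F^p\cA=\bigoplus_{r\geq p}\cA^{r,s}\qquad\text{and}\qquad\bar F^q\cA=\bigoplus_{s\geq q}\cA^{r,s}
\]
of $(\cA,d)$. Their first pages are the cohomologies of $\delb$ and $\del$. For the forms on a complex manifold they are exchanged by conjugation, so one degenerates if the other does. By \cite[Prop.~1.3.2]{Del}, the spectral sequence of a complex with a finite filtration $F$ degenerates at $E_1$ if and only if $d$ is \textit{strict}, that is, $\Img d\cap F^p=d(F^p)$ for all $p$.

Let $F^pH^k_d$ and $\bar F^qH^k_d$ consist of the classes with a representative in $F^p\cA$ and $\bar F^q\cA$, respectively, and set
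\[
F^m_{tot}H^k_d=\sum_{r+s=m}F^rH^k_d\cap\bar F^sH^k_d.
\]
The \textit{purity defect} of \cite{SW} is the largest value of $|m-k|$ for which $F^m_{tot}H^k_d\neq F^{m+1}_{tot}H^k_d$, and is $0$ if $H_d=0$. Since the filtration $F_{tot}$ is finite, the purity defect is at most $1$ precisely when
\begin{equation}\label{eq:pdef}\tag{P}
F^{k+2}_{tot}H^k_d=0\qquad\text{and}\qquad F^{k-1}_{tot}H^k_d=H^k_d\qquad\text{for all }k.
\end{equation}

The \textit{transpose} of $\cA$ is obtained by exchanging $p$ with $q$ and $\del$ with $\delb$. This fixes $d$, changes the sign of $d^c$, and exchanges $F$ with $\bar F$. Hence conditions $(1)$ and $(3)$ of Theorem \ref{thm:main} each pass to the transpose.

Finally, on a compact complex manifold the de Rham cohomology $H_d$ and the Bott-Chern cohomology $H_{BC}=K/\Img dd^c$ are finite dimensional, see \cite{Sch}, \cite{Ste25}.

\section{The $dd^c+3$-condition}

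In this section the numbers $(1)$--$(6)$ refer to the conditions in Theorem \ref{thm:main}.

\subsection{The connecting homomorphism}\label{ssec:les}

We begin with the formal part of the theorem, following \cite[\S\S3.1--3.2]{SW}. The maps $x\mapsto(x,[x])$ and $(y,[x])\mapsto[y-x]$ form a short exact sequence
\[
0\longrightarrow\Ke d^c\longrightarrow\cA\oplus H_{d^c}\longrightarrow\cA/\Img d^c\longrightarrow0
\]
of complexes, with all differentials induced by $d$. Let $N$ multiply $\cA^{p,q}$ by $p-q$. Then $d^cN-Nd^c=i\,d$, so $d(\Ke d^c)\subseteq\Img d^c$, and the differential on $H_{d^c}$ is zero. The associated long exact sequence therefore reads
\[
\cdots\xrightarrow{\delta_{k-1}}H^k(\Ke d^c)\longrightarrow H^k_d\oplus H^k_{d^c}\longrightarrow H^k(\cA/\Img d^c)\xrightarrow{\ \delta_k\ }H^{k+1}(\Ke d^c)\longrightarrow\cdots
\]
On a compact complex manifold, $H(\Ke d^c)=K/d(\Ke d^c)$ is finite dimensional, being a quotient of $H_{BC}$. By exactness, so is $H(\cA/\Img d^c)$.

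\begin{lem}\label{lem:formal}
Conditions $(1)$, $(4)$ and $(5)$ are equivalent. If the terms of the long exact sequence are finite dimensional, they are equivalent to $(6)$.
\end{lem}

\begin{proof}
A class in $H(\cA/\Img d^c)$ is represented by some $y$ with $dy\in\Img d^c$, and $\delta[y]=[dy]$. So the image of $\delta$ is $(\Img d\cap\Img d^c)/d(\Ke d^c)$, which gives $(1)\Leftrightarrow(4)$. The square in $(5)$ is a pullback and a pushout exactly when the three terms of degree $k$ form a short exact sequence, that is, when $\delta_{k-1}=\delta_k=0$. This gives $(4)\Leftrightarrow(5)$. Lastly, exactness yields
\[
\dim H^k(\Ke d^c)+\dim H^k(\cA/\Img d^c)=2\dim H^k_d+\rank\delta_{k-1}+\rank\delta_k,
\]
and summing over $k$ gives $(4)\Leftrightarrow(6)$.
\end{proof}

\subsection{Splitting the bicomplex}\label{ssec:split}

We will verify \eqref{star} through the following property of a bicomplex:
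\begin{equation}\label{dagger}\tag{$\dagger$}
\begin{gathered}
\text{if $a\in\cA^{p,q}$ and $b\in\cA^{p+1,q-1}$ satisfy $\del a=\delb b$,}\\
\text{then $\delb a\in\Img\del$ and $a\in\Ke\del+\Ke\delb$.}
\end{gathered}
\end{equation}

\begin{lem}\label{lem:dagger}
If $\cA$ and its transpose satisfy \eqref{dagger}, then \eqref{star} holds.
\end{lem}

\begin{proof}
All spaces in \eqref{star} are bigraded, so we may argue with elements of pure bidegree. The first conclusion of \eqref{dagger}, for $b=0$, gives $\delb(\Ke\del)\subseteq C$. The second gives $C\subseteq\del(\Ke\delb)$. For the transpose, these inclusions read $\del(\Ke\delb)\subseteq C\subseteq\delb(\Ke\del)$.
\end{proof}

\begin{prop}\label{prop:1star}
Condition $(1)$ implies \eqref{star}.
\end{prop}

\begin{proof}
Since $(1)$ passes to the transpose, it suffices to prove \eqref{dagger}. Given $a$ and $b$, put $x=\delb a-\del b$. The equation $\del a=\delb b$ shows that
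\[
d(a-b)=x\qquad\text{and}\qquad d^c(a+b)=ix.
\]
By $(1)$, there is $w\in\cA^{p+q}$ with $dw=2x$ and $d^cw=0$. In other words, $\del w=\delb w=x$. Now $x_p=\delb a$ and $x_{p+1}=0$, so
\[
\del w_{p-1}=\delb a,\qquad\delb w_p=\delb a,\qquad\del w_p=0.
\]
Hence $\delb a\in\Img\del$, and $a=w_p+(a-w_p)\in\Ke\del+\Ke\delb$.
\end{proof}

The next proposition takes the place of the structure theorem for bicomplexes.

\begin{prop}\label{prop:star2}
The equalities \eqref{star} imply condition $(2)$.
\end{prop}

\begin{proof}
All subspaces below are chosen to be bigraded. Pick complements $S$, $L$ and $R$ with
\[
\cA=\Ke\del\delb\oplus S,\qquad\Ke\del\delb=(\Ke\del+\Ke\delb)\oplus L,\qquad C=\Img\del\delb\oplus R.
\]
Then $\del\delb$ maps $S$ isomorphically onto $\Img\del\delb$. By \eqref{star}, the two maps
\[
\del:\Ke\delb\to C\qquad\text{and}\qquad\delb:\Ke\del\to C
\]
are surjective, and both have kernel $K$. They carry $\delb S$ and $\del S$, respectively, isomorphically onto $\Img\del\delb$. Choose $U\subseteq\Ke\delb$ and $V\subseteq\Ke\del$ which they carry isomorphically onto $R$. Then
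\[
\Ke\delb=K\oplus\delb S\oplus U\qquad\text{and}\qquad\Ke\del=K\oplus\del S\oplus V.
\]
These two kernels intersect in $K$, so
\[
\cA=K\oplus\delb S\oplus U\oplus\del S\oplus V\oplus L\oplus S.
\]

It remains to split $K$. It contains $C$, and it contains $\del L$ and $\delb L$ because $\del\delb L=0$. Suppose that $c+\del l+\delb l'=0$, with $c\in C$ and $l,l'\in L$. Then $\del l$ is $\delb$-exact, so $\del l\in C=\del(\Ke\delb)$. This means that $l\in\Ke\del+\Ke\delb$, whence $l=0$. Symmetrically $l'=0$, and so $c=0$. Thus $\del$ and $\delb$ are injective on $L$, and for some complement $D$ we have
\[
K=\del\delb S\oplus R\oplus\del L\oplus\delb L\oplus D.
\]
Substituting and regrouping, we obtain
\[
\cA=D\oplus\big(S\oplus\del S\oplus\delb S\oplus\del\delb S\big)\oplus\big(L\oplus\del L\oplus\delb L\big)\oplus\big(U\oplus V\oplus R\big).
\]
Choose bases of pure bidegree for $D$, $S$, $L$ and $R$, and lift the last one to $U$ and to $V$. The four summands then become direct sums of dots, squares, L's and reverse L's, respectively.
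\end{proof}

\begin{rmk}
The spaces $R\cong C/\Img\del\delb$ and $L\cong\Ke\del\delb/(\Ke\del+\Ke\delb)$ are the two quotients of Varouchas mentioned in the introduction. When both vanish, only dots and squares remain, which is the situation of \cite{DGMS}.
\end{rmk}

\subsection{Degeneration and purity}\label{ssec:purity}

The same equation $\del a=\delb b$ handles condition $(3)$. Each half of \eqref{eq:pdef} is used once.

\begin{prop}\label{prop:3star}
Condition $(3)$ implies \eqref{star}.
\end{prop}

\begin{proof}
Again it suffices to prove \eqref{dagger}. Given $a$ and $b$, let $k=p+q$. The element $\delb a$ is $d$-closed, as $\del\delb a=-\delb\del a=-\delb\delb b=0$, and it differs from $\del b$ by $d(a-b)$. Their common class lies in
\[
F^{p+2}H^{k+1}_d\cap\bar F^{q+1}H^{k+1}_d\subseteq F^{k+3}_{tot}H^{k+1}_d=0.
\]
So both are $d$-exact, and strictness for the two filtrations gives
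\[
\del b=du\quad\text{with }u\in F^{p+2}\cA^k,\qquad\delb a=dv\quad\text{with }v\in\bar F^{q+1}\cA^k.
\]
Note that $u_p=v_p=0$. In particular $\delb a=(dv)_p=\del v_{p-1}$, which is the first conclusion of \eqref{dagger}.

The element $z=a-b+u-v$ is $d$-closed, and $z_p=a$. If $r+s=k-1$, then $r\geq p$ or $s\geq q$. Therefore $H^k_d=F^{k-1}_{tot}H^k_d\subseteq F^pH^k_d+\bar F^qH^k_d$, and we can write
\[
z=z'+z''+dy,
\]
where $y\in\cA^{k-1}$, and $z'\in F^p\cA^k$ and $z''\in\bar F^q\cA^k$ are $d$-closed. Since $z'_{p-1}=0$ and $z''_{p+1}=0$, we have $\delb z'_p=(dz')_p=0$ and $\del z''_p=(dz'')_{p+1}=0$. It follows that
\[
a=z_p=(z''_p+\del y_{p-1})+(z'_p+\delb y_p)\in\Ke\del+\Ke\delb.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:check}
Condition $(2)$ implies conditions $(1)$ and $(3)$.
\end{lem}

\begin{proof}
Conditions $(1)$ and $(3)$ are preserved by direct sums, so we need only consider the four bicomplexes drawn in Section \ref{sec:prelim}. For each of them, both $E_1$-pages have total dimension at most one, so both spectral sequences degenerate. We check $(1)$ and \eqref{eq:pdef}, taking $a$, $u$ and $v$ in bidegrees $(p,q)$, $(p,q+1)$ and $(p+1,q)$.

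{\bf (Dot)} Here $d=0$. The cohomology lies in degree $p+q$, and $F_{tot}$ jumps at $p+q$.

{\bf (Square)} The elements $da$ and $d^ca$ are linearly independent, so $\Img d\cap\Img d^c$ is spanned by $2i\del\delb a=d(d^ca)\in d(\Ke d^c)$. Also $H_d=0$.

{\bf (L)} Again $da$ and $d^ca$ are independent, so $\Img d\cap\Img d^c=0$. The cohomology is spanned by $[\del a]=-[\delb a]$, of degree $p+q+1$. This class lies in $F^{p+1}\cap\bar F^{q+1}$, while $F^{p+2}=\bar F^{q+2}=0$. So $F_{tot}$ jumps at $p+q+2$.

{\bf (Reverse L)} The image of $d$ is spanned by $d(u+v)$, and $d^c(u+v)=0$. The cohomology is spanned by $[u-v]$, of degree $p+q+1$, and this class has no other representative. It lies in $F^p\cap\bar F^q$, but in neither $F^{p+1}$ nor $\bar F^{q+1}$. So $F_{tot}$ jumps at $p+q$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:crit}]
By Propositions \ref{prop:1star} and \ref{prop:3star}, each of $(1)$ and $(3)$ implies \eqref{star}. This implies $(2)$ by Proposition \ref{prop:star2}, and $(2)$ implies both $(1)$ and $(3)$ by Lemma \ref{lem:check}. Lemma \ref{lem:formal} accounts for the remaining conditions.
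\end{proof}

\begin{rmk}
On a complex manifold, conjugation exchanges the two equalities in \eqref{star}. The $dd^c+3$-condition then takes the following form: a $\del$-exact form is $\delb$-exact if and only if it has a $\delb$-closed $\del$-primitive.
\end{rmk}

\end{document}
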